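\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection\alph{subsection}}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{mainlem}{Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathcal F}
\newcommand{\se}{\sqrt e}

\title[The spectrum of real multiplicative functions]
{The spectrum of real multiplicative functions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction: the spectrum and its least element}

Write $\F$ for the set of completely multiplicative functions with values
in $[-1,1]$, and for $f\in\F$ put
\[
M(f,x)=\frac1x\sum_{n\le x}f(n),\qquad
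D(f,x)=\sum_{p\le x}\frac{1-f(p)}p .
\]
This paper is about the following question.
\begin{center}
\emph{How negative can $M(f,x)$ be when $x$ is large?}
\end{center}
The \emph{spectrum} $\Gamma([-1,1])$ consists of all limits
$\lim_{N\to\infty}M(f_N,N)$, where $f_N\in\F$ may vary with $N$. It was
determined by Granville and Soundararajan \cite{GS}, and our purpose is to
give a much shorter proof of their theorem. Throughout, $v=1+\se$.

\begin{mainthm}[Granville and Soundararajan]\label{main}
We have $\Gamma([-1,1])=[\delta_1,1]$, where
\[
\delta_1=1-2\log(1+\se)+4\int_1^{\se}\frac{\log t}{t+1}\,dt
=-0.656999\ldots.
\]
Moreover $M(f,x)\ge\delta_1+o(1)$ as $x\to\infty$, uniformly for $f\in\F$.
\end{mainthm}

A lower bound with some constant greater than $-1$ was conjectured by
Heath-Brown and proved by Hall \cite{Ha}. The value $\delta_1$ was predicted
by Hall and, independently, by Montgomery. It comes from the function equal to
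$1$ at the primes up to $x^{1/v}$ and to $-1$ at larger primes. We also
recover the statement in \cite{GS} that every extremal example is close to
this one.

\begin{maincor}[Granville and Soundararajan]\label{cor}
Let $f_j\in\F$ and $x_j\to\infty$. Then $M(f_j,x_j)\to\delta_1$ if and
only if
\begin{equation}\label{extremal}
\sum_{p\le x_j^{1/v}}\frac{1-f_j(p)}p
+\sum_{x_j^{1/v}<p\le x_j}\frac{1+f_j(p)}p\longrightarrow0 .
\end{equation}
\end{maincor}

Besides the estimates of Chebyshev and Mertens, we quote one result from
number theory, the real case of Hal\'asz's theorem in the form given in
\cite{HT}. Its only role is to let us assume that $D(f,x)$ is bounded. A
more general bound of the same kind is quoted for this purpose in \cite{GS}.

\begin{mainlem}[Hall and Tenenbaum]\label{HT}
There is an absolute constant $K>0$ such that
$M(f,x)\ll\exp(-K D(f,x))$, uniformly for $f\in\F$ and $x\ge2$.
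\end{mainlem}

Hal\'asz's theorem has received new proofs since \cite{GS} appeared (see
\cite{GHS}), but we know of no earlier proof of Theorem \ref{main} other
than the original, and we keep its strategy. As in the work of Wirsing
\cite{Wi}, mean values are modelled by solutions $\sigma$ of an integral
equation, and $|\sigma(u)|$ is at most the average of $|\sigma|$ over any
interval $[0,w]$ with $w\le u$. Granville and Soundararajan saw that the
solution $\rho_-$ belonging to the Hall--Montgomery example satisfies
$\int_0^v|\rho_-|=v|\delta_1|$. So the heart of the matter is to show, after
rescaling, that $\int_0^v|\sigma|\le\int_0^v|\rho_-|$. In \cite[\S5]{GS} this
is done with two parameters $\lambda$ and $\tau$, three ranges of
integration, and separate numerical arguments according to the size of $\tau$.

We use only $\tau$, and do not distinguish cases according to its size.
With $E=\tau^2/2-\tau^3/3\ge0$, we prove
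\begin{equation}\label{plan}
\int_0^2|\sigma|\le\int_0^2|\rho_-|-\frac56E,
\qquad\text{and}\qquad
|\sigma(t)|\le|\rho_-(t)|+E\quad(2\le t\le v).
\end{equation}
Since $v-2<5/6$, the comparison follows. The first inequality comes from
integrating up to $2$ in one step, straight through the zero of $\rho_-$.
For the second we treat the large primes exactly and apply
inclusion-exclusion only to the others, after which the terms of first
order in $\tau$ cancel.

The passage from integers to the integral equation is also shorter. We
attach a measure to $(f,x)$ and take a weak limit, in which the small primes
become an atom at the origin. This replaces the Lipschitz estimate, the
removal of the small primes and the approximate integral equation of
\cite[\S4]{GS}.

Section 2 collects the formal properties of the integral equation, \S3
carries out the passage to the limit, and \S4 proves \eqref{plan}, Theorem
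\ref{main} and Corollary \ref{cor}. No result of \cite{GS} is assumed. The
steps borrowed from that paper are identified, and proved, where they occur.

\section{Basic results on the integral equation}

\subsection{Inclusion-exclusion}
Unless we say otherwise, measures are non-negative, live on $[0,\infty)$,
and are finite on bounded sets. Let $\varepsilon_s$ be the unit mass at $s$,
and let $\mu^k$ be the $k$-fold additive convolution of $\mu$, with
$\mu^0=\varepsilon_0$. An interval $(a,b]$ with $b\le a$ is empty. Define
\begin{equation}\label{series}
\sigma_\mu(t)=\sum_{k\ge0}\frac{(-1)^k}{k!}\,\mu^k[0,t]\qquad(t\ge0).
\end{equation}
This is the series of \cite[\S3]{GS}, written as the exponential of a
measure in the manner of \cite{BD}. It converges absolutely, because
$\mu^k[0,t]\le(\mu[0,t])^k$, and depends only on the restriction of $\mu$ to
$[0,t]$. The binomial theorem gives
\begin{equation}\label{product}
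\sigma_{\alpha+\beta}(t)=\sum_{k\ge0}\frac{(-1)^k}{k!}
\int_{[0,t]}\sigma_\alpha(t-s)\,\beta^k(ds).
\end{equation}
If $\mu$ has total mass at most $1$, then $\mu^{k+1}[0,t]\le\mu^k[0,t]$, so
\eqref{series} is an alternating series with decreasing terms. In that case
\begin{equation}\label{alt}
0\le1-\mu[0,t]+\tfrac12\mu^2[0,t]-\tfrac16\mu^3[0,t]
\le\sigma_\mu(t)\le1-\mu[0,t]+\tfrac12\mu^2[0,t]\le1 .
\end{equation}

\subsection{Averages of solutions}
Call a measure $\mu$ \emph{admissible} if it has a density bounded by $2/s$;
that is, if $\mu(ds)=(1-\chi(s))\,ds/s$ with $-1\le\chi\le1$. Then $\mu^k$
has no atoms for $k\ge1$, so $\sigma_\mu$ is continuous. A dilation
$s\mapsto rs$ preserves admissibility and replaces $\sigma_\mu(t)$ by
$\sigma_\mu(t/r)$. The next lemma corresponds to Lemmas 3.2 and 3.5 of
\cite{GS}.

\begin{lemma}\label{average}
Let $\mu$ be admissible, and put $\sigma=\sigma_\mu$ and
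$A(u)=\frac1u\int_0^u|\sigma(t)|\,dt$. Then
\begin{equation}\label{equation}
u\sigma(u)=\int_0^u\sigma(u-s)\chi(s)\,ds,
\end{equation}
and $|\sigma(u)|\le A(u)\le A(w)$ whenever $0<w\le u$.
\end{lemma}

\begin{proof}
For $k\ge1$, Fubini's theorem and the symmetry of $s_1+\dots+s_k$ give
\[
u\,\mu^k[0,u]-\int_0^u\mu^k[0,t]\,dt=\int_0^u s\,\mu^k(ds)
=k\int_0^u\mu^{k-1}[0,u-s]\,(1-\chi(s))\,ds .
\]
For $k=0$ the left side vanishes. Summing with weights $(-1)^k/k!$ yields
\eqref{equation}. Hence $|\sigma(u)|\le A(u)$, and so
$uA'(u)=|\sigma(u)|-A(u)\le0$.
\end{proof}

\section{From multiplicative functions to measures}

For $f\in\F$ and $x\ge2$ define a measure supported in $[0,1]$ by
\[
\mu_{f,x}=\sum_{p^k\le x}\frac{1-f(p)^k}{kp^k}\,
\varepsilon_{\log p^k/\log x}.
\]
Since $0\le1-f(p)^k\le k(1-f(p))$, we have
\begin{equation}\label{mass}
D(f,x^t)\le\mu_{f,x}[0,t]\le2D(f,x^t)\qquad(0\le t\le1).
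\end{equation}
For fixed $0<a<b\le1$, Mertens' theorem gives, as $x\to\infty$ and uniformly
in $f$,
\begin{equation}\label{mertens}
\mu_{f,x}(a,b]=2\log\frac ba-\sum_{x^a<p\le x^b}\frac{1+f(p)}p+o(1)
\le2\log\frac ba+o(1).
\end{equation}

\begin{proposition}\label{limit}
Let $f_j\in\F$ and $x_j\to\infty$, and suppose that the measures
$\mu_j=\mu_{f_j,x_j}$ converge weakly to a finite measure. Then the limit is
$c\varepsilon_0+\mu$ with $c\ge0$ and $\mu$ admissible, and
\[
M(f_j,x_j)\longrightarrow e^{-c}\sigma_\mu(1).
\]
\end{proposition}

\begin{proof}
The form of the limit follows from \eqref{mertens}. Given $f\in\F$, write
$f(n)=\sum_{d\mid n}h(d)$. Then $h$ is multiplicative,
$|h(p^k)|\le1-f(p)\le2$, and
\[
\sum_{d\ge1}\frac{h(d)}{d^z}=\prod_p\frac{1-p^{-z}}{1-f(p)p^{-z}}
=\exp\biggl(-\sum_p\sum_{k\ge1}\frac{1-f(p)^k}{kp^{kz}}\biggr)
\qquad(z>1).
\]
Expanding the exponential and comparing coefficients, we find that
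$\sum_{d\le x}h(d)/d=\sigma_{\mu_{f,x}}(1)$. Therefore
\[
|M(f,x)-\sigma_{\mu_{f,x}}(1)|\le\frac1x\sum_{d\le x}|h(d)| .
\]
We bound the last sum by a standard device (compare \cite{HR}). From
$\log x\le x/d+\sum_{p^k\|d}\log p^k$ and Chebyshev's estimate,
\begin{align*}
\log x\sum_{d\le x}|h(d)|
&\le x\sum_{d\le x}\frac{|h(d)|}d
 +2\sum_{m\le x}|h(m)|\sum_{p^k\le x/m}\log p^k\\
&\ll x\sum_{m\le x}\frac{|h(m)|}m
\le x\prod_{p\le x}\Bigl(1+\frac{1-f(p)}{p-1}\Bigr)\le xe^{2D(f,x)} .
\end{align*}
The total masses of the $\mu_j$ are bounded, by $C$ say, and so
$D(f_j,x_j)\le C$ by \eqref{mass}. Thus
$M(f_j,x_j)=\sigma_{\mu_j}(1)+o(1)$.

For each $k$, the measures $\mu_j^k$ converge weakly to
$(c\varepsilon_0+\mu)^k$, which has no atom at $1$. So the series
\eqref{series} for $\sigma_{\mu_j}(1)$ converges term by term to that for
$\sigma_{c\varepsilon_0+\mu}(1)$, and its terms are dominated by $C^k/k!$.
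Finally $\sigma_{c\varepsilon_0+\mu}=e^{-c}\sigma_\mu$, by \eqref{product}.
\end{proof}

\section{The spectrum of $[-1,1]$: proof of Theorem 1}

Let $\omega$ be the measure $2\,ds/s$ on $(1,\infty)$, and let
$\rho_-=\sigma_\omega$. The measure $\omega^2$ lives on $[2,\infty)$, where
its density is $\int_1^{s-1}\frac{4\,dw}{w(s-w)}=\frac8s\log(s-1)$. Put
$\gamma(t)=\frac12\omega^2[0,t]$. Then $\rho_-=1$ on $[0,1]$, and
\[
\rho_-(t)=1-2\log t+\gamma(t)\quad(1\le t\le3),\qquad
\rho_-'(t)=-\frac2t\bigl(1-2\log(t-1)\bigr)\quad(2<t<3).
\]
So $\rho_-$ is strictly decreasing on $[1,v]$ and strictly increasing on
$[v,3]$, with $\rho_-(\se)=0$ and $\rho_-(v)=\delta_1$.

\begin{theorem}\label{core}
If $\mu$ is admissible and $u>0$, then $\sigma_\mu(u)\ge\delta_1$. Equality
holds exactly when $\mu$ vanishes on $[0,u/v]$ and equals $2\,ds/s$ on
$(u/v,u]$.
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{main} and Corollary \ref{cor}]
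Suppose that $x_j\to\infty$ and $M(f_j,x_j)\to z<0$. By Lemma \ref{HT} and
\eqref{mass}, the measures $\mu_j=\mu_{f_j,x_j}$ have bounded mass. They are
supported in $[0,1]$, so every subsequence has a weakly convergent
subsequence. For any weak limit point $c\varepsilon_0+\mu$, Proposition
\ref{limit} and Theorem \ref{core} give
\begin{equation}\label{z}
z=e^{-c}\sigma_\mu(1)\ge\delta_1 .
\end{equation}
As $|M(f,x)|\le1$, this proves the uniform lower bound, and also that
$\Gamma([-1,1])\subset[\delta_1,1]$.

For $1\le u\le v$ let $\omega_u$ be the measure $2\,ds/s$ on $(1/u,1]$. Take
$f_N(p)=1$ for $p\le N^{1/u}$ and $f_N(p)=-1$ otherwise. By \eqref{mass} and
\eqref{mertens}, $\mu_{f_N,N}\to\omega_u$ weakly, whence
$M(f_N,N)\to\sigma_{\omega_u}(1)=\rho_-(u)$. These values fill
$[\delta_1,1]$, and Theorem \ref{main} follows.

Equality in \eqref{z} requires $c=0$ and $\mu=\omega_v$. Together with
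Proposition \ref{limit}, this shows that $M(f_j,x_j)\to\delta_1$ if and only
if $\mu_j\to\omega_v$ weakly. Since any limit point has density at most $2/s$
on $(0,1]$, the latter holds if and only if $\mu_j[0,1/v]\to0$ and
$\mu_j(1/v,1]\to2\log v$. By \eqref{mass} and \eqref{mertens}, this is
equivalent to \eqref{extremal}.
\end{proof}

It remains to prove Theorem \ref{core}.

\subsection{Preliminaries}
We need three facts about the extremal example:
\begin{gather}
\tfrac12\omega^2\le\omega\quad\text{as measures on }[0,v],\label{positive}\\
\int_0^v|\rho_-(t)|\,dt=v|\delta_1|,\label{identity}\\
\gamma(t)+\tfrac13\le|\rho_-(t)|\quad\text{for }2\le t\le v.\label{third}
\end{gather}
The first is read off from the densities. The second, which is
\cite[(5.2)]{GS}, follows from \eqref{equation}, since
$v\rho_-(v)=\int_{\se}^v\rho_--\int_0^{\se}\rho_-$. For the third (compare
\cite[Lemma 5.8]{GS}), the function
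$|\rho_-(t)|-\gamma(t)=2\log t-1-2\gamma(t)$ has derivative
$\frac2t(1-4\log(t-1))$, so it first rises and then falls. Its values at the
endpoints are $2\log2-1=0.38\ldots$ and $1-2\log v-2\delta_1=0.36\ldots$.

Now let $\mu$ be admissible, and write $\sigma=\sigma_\mu$. If $\mu$ has total
mass at most $1$, then $\sigma\ge0$ by \eqref{alt}. Otherwise we normalize and
truncate as in \cite[\S5]{GS}. After a dilation, which does not affect the
statement of Theorem \ref{core}, we may assume that
\[
\mu[0,\se]=1=\omega[0,\se].
\]
Let $\nu$ be the restriction of $\mu$ to $[0,\se]$. Let $\tilde\mu$ agree with
$\mu$ on $[0,\se]$ and with $\omega$ on $(\se,\infty)$. Put
\[
\tau=\mu[0,1]\in[0,1],\qquad E=\frac{\tau^2}2-\frac{\tau^3}3\ge\frac{\tau^2}6 .
\]
Since $3<2\se$, the identity \eqref{product} reduces for $0\le t\le3$ to
\begin{equation}\label{linear}
\sigma(t)=\sigma_\nu(t)-\int_{(\se,t]}\sigma_\nu(t-s)\,\mu(ds),
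\end{equation}
and the same holds with $\tilde\mu$ in place of $\mu$. As
$0\le\sigma_\nu\le1$ by \eqref{alt}, we obtain
\begin{equation}\label{sandwich}
-\omega(\se,t]\le\sigma_{\tilde\mu}(t)\le\sigma(t)\le\sigma_\nu(t)
\qquad(0\le t\le3).
\end{equation}

\subsection{Bounding $\int_0^2|\sigma(t)|\,dt$}

\begin{lemma}\label{gain}
We have $\int_0^2|\sigma(t)|\,dt\le\int_0^2|\rho_-(t)|\,dt-\frac56E$.
\end{lemma}

\begin{proof}
Write $F(t)=\nu[0,t]$ and $y_+=\max(y,0)$. By Fubini's theorem,
\[
\int_0^2\nu^2[0,t]\,dt=\iint(2-s_1-s_2)_+\,\nu(ds_1)\nu(ds_2)
=\int_0^2F(t)F(2-t)\,dt .
\]
Integrating the upper bound in \eqref{alt}, and folding $[0,2]$ about its
midpoint, we therefore get
\[
\int_0^2\sigma_\nu(t)\,dt\le1+\int_0^1(1-F(1-s))(1-F(1+s))\,ds .
\]
(The same factorization is used on $[0,\se]$ in \cite[(5.4)]{GS}.) For
$t\le2$ we have $\omega(\se,t]=(-\rho_-(t))_+$, so \eqref{sandwich} gives
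$|\sigma|\le\sigma_\nu+(-\rho_-)_+$, that is,
$|\rho_-|-|\sigma|\ge(\rho_-)_+-\sigma_\nu$. Hence
\[
\int_0^2(|\rho_-|-|\sigma|)\ge\int_0^1g(s)\,ds,\quad\text{where}\quad
g(s)=(1-2\log(1+s))_+-(1-F(1-s))(1-F(1+s)).
\]
The function $g$ is non-negative, because
\[
1-F(1+s)=\mu(1+s,\se]\le\omega(1+s,\se]=(1-2\log(1+s))_+ .
\]
Further, $\log(1+s)\le s$ and $F(1+s)\ge\tau$ give
$g(s)\ge\tau-2s+(1-\tau)F(1-s)$. For $s\le1/3$ we have $F(1-s)\ge\tau-3s$,
since $\mu$ has density at most $3$ on $[2/3,1]$. Thus
\[
\int_0^1g\ge\int_0^{\tau/2}g
\ge\int_0^{\tau/2}(\tau-2s)\,ds+(1-\tau)\int_0^{\tau/3}(\tau-3s)\,ds
=\frac{5\tau^2}{12}-\frac{\tau^3}6\ge\frac56E .\qedhere
\]
\end{proof}

\subsection{The range $2\le t\le1+\se$}

\begin{lemma}\label{loss}
For $2\le t\le v$ we have $|\sigma(t)|\le|\rho_-(t)|+E$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the restrictions of $\tilde\mu$ to $[0,1]$ and
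$(1,\infty)$. Then $\alpha$ has mass $\tau$. By our normalization,
$\omega-\beta$ is a non-negative measure on $(1,\se]$, also of mass $\tau$.

\emph{Upper bound.} As $\nu[0,t]=1$, \eqref{sandwich} and \eqref{alt} give
$\sigma(t)\le\frac12\nu^2[0,t]$. The pairs $(s_1,s_2)$ with both coordinates
greater than $1$ contribute at most $\omega^2[0,t]$ to $\nu^2[0,t]$, and the
remaining pairs have total mass $1-(1-\tau)^2$. So by \eqref{third},
\[
\sigma(t)\le\gamma(t)+\tau-\frac{\tau^2}2
=\gamma(t)+\frac{1-(1-\tau)^3}3+E\le|\rho_-(t)|+E .
\]

\emph{Lower bound.} Consider the signed measure
$\kappa=\beta-\frac12\beta^2$. Since $\beta^3[0,t]=0$, \eqref{sandwich} and
\eqref{product} give
\[
\sigma(t)\ge\sigma_{\alpha+\beta}(t)
=\sigma_\alpha(t)-\int_{[0,t]}\sigma_\alpha(t-s)\,\kappa(ds).
\]
The key point is that $\kappa$ is non-negative on $[0,v]$. Indeed it equals
$\beta$ on $[0,2]$, while on $[2,v]$ we have $\beta=\omega$ and
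$\beta^2\le\omega^2$, so that \eqref{positive} applies. Since
$t-1\le\se<2$, we have
\[
b:=\kappa[0,t-1]=\beta[0,t-1]\le1-\tau .
\]
Now apply \eqref{alt} to $\alpha$. As $t\ge2$ we have $\alpha^2[0,t]=\tau^2$,
so $\sigma_\alpha(t)\ge1-\tau+\tau^2/2-\tau^3/6$. Also $\sigma_\alpha(t-s)$ is
at most $1$ for all $s\le t$, and at most $1-\tau+\tau^2/2$ for $s\le t-1$.
Therefore
\begin{equation}\label{lower1}
\sigma(t)\ge1-\kappa[0,t]-\tau+\frac{\tau^2}2-\frac{\tau^3}6
+b\Bigl(\tau-\frac{\tau^2}2\Bigr).
\end{equation}
If $s_1,s_2\ge1$ and $s_1+s_2\le t$, then $s_1,s_2\le t-1$. Since
$\beta\le\omega$, it follows that
\[
\omega^2[0,t]-\beta^2[0,t]\le(\omega[0,t-1])^2-b^2\le(b+\tau)^2-b^2 .
\]
Together with $\beta[0,t]=\omega[0,t]-\tau$, this yields
\begin{equation}\label{lower2}
1-\kappa[0,t]\ge\rho_-(t)+\tau-b\tau-\frac{\tau^2}2 .
\end{equation}
Combining \eqref{lower1} and \eqref{lower2}, and using $b\le1-\tau$, we
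conclude that
\[
\sigma(t)\ge\rho_-(t)-\frac{b\tau^2}2-\frac{\tau^3}6\ge\rho_-(t)-E .\qedhere
\]
\end{proof}

\subsection{Completing the proof of Theorem \ref{core}}
If $u\le2$, then \eqref{sandwich} gives $\sigma(u)\ge1-2\log2>\delta_1$. For
$u>2$ we finish as in \cite[\S5f]{GS}. Put $w=\min(u,v)$. Lemma
\ref{average} gives the first inequality below. The second follows from Lemma
\ref{loss}, because $|\rho_-|$ increases on $[2,v]$. The third follows from
Lemma \ref{gain}, \eqref{identity} and $v-2<2/3$:
\begin{equation}\label{final}
\begin{split}
v|\sigma(u)|&\le\int_0^w|\sigma(t)|\,dt+(v-w)|\sigma(w)|\\
&\le\int_0^2|\sigma(t)|\,dt+\int_2^v\bigl(|\rho_-(t)|+E\bigr)\,dt
\le v|\delta_1|-\frac E6 .
\end{split}
\end{equation}
Hence $\sigma(u)\ge\delta_1$ for all $u$.

Suppose finally that $\sigma(u)=\delta_1$. Then $u>2$, and \eqref{final}
forces $\tau=0$, so that $\tilde\mu=\omega$. By \eqref{sandwich},
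\begin{equation}\label{strict}
\sigma(t)\ge\rho_-(t)>\delta_1\qquad(0\le t\le3,\ t\ne v),
\end{equation}
and in particular $u\ge v$. If $u>v$, then Lemma \ref{average} and
\eqref{final} give $|\delta_1|\le A(u)\le A(v)\le|\delta_1|$. So $A$ is
constant on $[v,u]$, and $|\sigma(t)|=A(t)+tA'(t)=|\delta_1|$ there. By
continuity $\sigma=\delta_1$ throughout $[v,u]$, contrary to \eqref{strict}.
Thus $u=v$. Since $\sigma_\nu=1$ on $[0,1]$, comparing \eqref{linear} for
$\mu$ and for $\omega$ gives
\[
0=\sigma(v)-\rho_-(v)=(\omega-\mu)(\se,v].
\]
Therefore $\mu=\omega$ on $[0,v]$, and undoing the dilation gives the measure
described in Theorem \ref{core}. Conversely, that measure has
$\sigma_\mu(u)=\rho_-(v)=\delta_1$. \qed

\end{document}
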